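\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[Capacity of linear images of symmetric conductors]{Counterexamples and sharp bounds for the capacity of linear images of symmetric conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove Laugesen's conjecture that a compact set with irreducible isometry group has the least Riesz capacity among its linear images of the same volume. The conjecture fails in every dimension $d\ge2$, for every exponent $0<p<d$, and for every finite symmetry group, with an arbitrarily large loss of capacity. For electrostatic capacity in $\R^3$ the counterexamples can be smooth solids diffeomorphic to a ball, and the optimal constant is the harmonic mean of the singular values of the transformation.

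The main tool is an exact averaging formula: the worst distortion of energy among invariant sets equals the worst group-averaged distortion among all sets. We evaluate this quantity for every finite group when $p\le1$ or $p\ge d-1$. We also show that the conjecture does hold for small distortions if the group admits tight $2$-frames.
\end{abstract}

\maketitle

\section{Introduction}

Among solids of a given volume, the ball has the least electrostatic capacity \cite{PS51}. One would expect a similar principle for partial symmetry: stretching a solid with the symmetries of a cube, without changing its volume, should increase its capacity. P\'olya and Schiffer \cite{PS54} proved such a statement with a correction involving the moment of inertia. Laugesen \cite{L22} improved the correction and extended the result to all Riesz capacities. He also showed that logarithmic capacity needs no correction, and conjectured the same for Riesz capacities.

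We show that this conjecture is false. In the electrostatic case Laugesen's correction is already the best possible one, for each individual transformation. See Section~\ref{main} for the statements.

Lower bounds for capacity can be obtained by transplanting the equilibrium charge and averaging its energy over the symmetry group. This appears wasteful, because the charge is not allowed to redistribute. In Section~\ref{series} we build conductors on which redistribution gains almost nothing. Rotated copies of a given shape are placed at widely separated scales, one scale for each element of the group, and their energies add like resistances in series. In Section~\ref{ellipsoids} we compute the energies of thin ellipsoids, which serve as the shapes. Section~\ref{applications} combines the two ingredients.

\subsection{Main results}\label{main}
Let $d\ge2$ and $0<p<d$. The Riesz energy and capacity of a compact set $K\subset\R^d$ are
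\[
 V_p(K)=\min_\mu\iint\frac{d\mu(x)\,d\mu(y)}{|x-y|^p},\qquad C_p(K)=V_p(K)^{-1/p},
\]
where $\mu$ runs over probability measures on $K$. We call $K$ a \emph{conductor} if $V_p(K)<\infty$. Its isometry group consists of the orthogonal matrices $U$ with $UK=K$. A group is irreducible if it has no invariant subspaces other than $\{0\}$ and $\R^d$.

\begin{conjecture}[{Laugesen \cite[Conjecture 2.1]{L22}}]
If $K$ has an irreducible group of isometries and $|\det T|=1$, then $C_p(TK)\ge C_p(K)$.
\end{conjecture}

Throughout, $T$ is an invertible matrix with transpose $T^\dagger$ and singular values $s_1\le\dots\le s_d$. We fix an orthonormal basis with $T^\dagger Te_i=s_i^2e_i$, and write $Q_T$ for the group of signed permutations of this basis. This is the symmetry group of a cube, and it is irreducible. The closest known result to the conjecture is \cite[Theorem 1.3]{L22}, which states that
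\begin{equation}\label{laugesen}
 C_p(TK)\ge\Big(\frac1d\sum_{i=1}^d s_i^{-p}\Big)^{-1/p}C_p(K)
\end{equation}
for all conductors with irreducible isometry group.

\subsection{Electrostatic capacity}
The classical case is $d=3$, $p=1$.

\begin{theorem}\label{thmnewton}
For every invertible transformation $T$ of $\R^3$,
\[
 \inf_K\frac{C_1(TK)}{C_1(K)}=\frac{3}{s_1^{-1}+s_2^{-1}+s_3^{-1}},
\]
where the infimum is over all smooth $Q_T$-invariant solids diffeomorphic to a closed ball. In particular, every volume-preserving $T$ that is not orthogonal strictly decreases the capacity of some such solid.
\end{theorem}

The inequality ``$\ge$'' is \eqref{laugesen}, and the opposite inequality is new. For example, the volume-preserving map $\operatorname{diag}(1/4,2,2)$ can reduce the capacity of a cubically symmetric solid by any proportion less than $40\%$.

\subsection{Riesz capacities}
For other exponents and groups it is more convenient to work with energies.

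\begin{definition}
For a closed group $G\subset O(d)$, the distortion constant is
\[
 \Lambda_p(G,T)=\sup_K\frac{V_p(TK)}{V_p(K)}=\sup_K\Big(\frac{C_p(K)}{C_p(TK)}\Big)^p,
\]
where the supremum is over all $G$-invariant conductors.
\end{definition}

The conjecture says that $\Lambda_p(G,T)\le1$ when $G$ is irreducible and $|\det T|=1$. Write $p=m+\theta$, with integer $m$ and $0\le\theta<1$, and put
\[
 \varphi_p(T)=(s_1\cdots s_m)^{-1}s_{m+1}^{-\theta}.
\]
This is Falconer's singular value function \cite{F88} of $T^{-1}$.

\begin{theorem}\label{thmriesz}
Let $d\ge2$ and $0<p<d$. For the group of the cube,
\begin{equation}\label{cube}
 \Lambda_p(Q_T,T)\ge\frac1{d!}\sum_{\pi\in S_d}(s_{\pi(1)}\cdots s_{\pi(m)})^{-1}s_{\pi(m+1)}^{-\theta}.
\end{equation}
The right side exceeds $1$ whenever $|\det T|=1$ and $T$ is not orthogonal.

For an arbitrary finite group $G\subset O(d)$,
\begin{equation}\label{twosided}
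 \frac{\varphi_p(T)}{|G|}\le\Lambda_p(G,T)\le\varphi_p(T).
\end{equation}
In particular, if $|\det T|=1$, then
\begin{equation}\label{unbounded}
 \Lambda_p(G,T)\ge\frac1{|G|}\Big(\frac{s_d}{s_1}\Big)^{\min(p,\,1,\,d-p)/d}.
\end{equation}
\end{theorem}

Thus the conjecture cannot be repaired by imposing a larger finite group, or by allowing a constant factor. The counterexamples can be taken to be finite unions of disjoint balls (Theorem~\ref{thmaverage}), so they have positive volume.

At both ends of the range of exponents we find the distortion constant exactly. We write $\avg_{U\in G}$ for the average with respect to the Haar probability measure on $G$, and $T^{-\dagger}$ for the inverse of $T^\dagger$.

\begin{theorem}\label{thmsharp}
For every finite group $G\subset O(d)$,
\begin{align*}
 \Lambda_p(G,T)&=\max_{|x|=1}\ \avg_{U\in G}|TUx|^{-p}&&\text{if }0<p\le1,\\
 \Lambda_p(G,T)&=|\det T|^{-1}\max_{|x|=1}\ \avg_{U\in G}|T^{-\dagger}Ux|^{p-d}&&\text{if }d-1\le p<d.
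\end{align*}
\end{theorem}

In the plane these formulas cover all exponents. They also give the optimal replacements for the conjectured inequality.

\begin{corollary}\label{corsharp}
Every conductor with irreducible isometry group satisfies
\begin{equation}\label{dual}
 C_p(TK)\ge\Big(\frac1{d\,|\det T|}\sum_{i=1}^d s_i^{d-p}\Big)^{-1/p}C_p(K).
\end{equation}
If $d-1\le p<d$, the constant in \eqref{dual} is best possible for every $T$. If $0<p\le1$, the constant in \eqref{laugesen} is best possible for every $T$.
\end{corollary}

For $d=3$ and $p=1$, inequality \eqref{dual} is the moment of inertia bound of P\'olya and Schiffer \cite{PS54}; see also \cite[Corollary 1.4]{L22}.

\subsection{Small distortions}
For the cube, the conjecture fails arbitrarily close to the identity. Some other groups behave better. A finite group \emph{admits $2$-frames} if its only invariant homogeneous polynomials of degree $4$ are the multiples of $|x|^4$; see \cite{BE13,S17}. Examples include the rotation group of the icosahedron, and the rotation groups of all regular polygons other than the square.

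\begin{theorem}\label{thmlocal}
There is $\delta=\delta(d,p)>0$ with the following property. Suppose $G$ admits $2$-frames, $|\det T|=1$, and $H=T^\dagger T-\mathrm{Id}$ has Hilbert--Schmidt norm $\|H\|\le\delta$. Then
\[
 \Lambda_p(G,T)\le1-\frac{p(d-p)}{8d(d+2)}\|H\|^2 .
\]
\end{theorem}

Hence an icosahedrally symmetric conductor is always a strict local minimizer of capacity among its volume-preserving linear images, up to isometries. By \eqref{unbounded}, it need not be a global minimizer.

\section{General approach}\label{general}

From now on $p$ is fixed, and we write $V=V_p$.

\subsection{Energies of transformed sets}
For a compactly supported probability measure $\mu$, let
\[
 I_T(\mu)=\iint|T(x-y)|^{-p}\,d\mu(x)\,d\mu(y),\qquad I(\mu)=I_{\mathrm{Id}}(\mu).
\]
Then $V(TK)$ is the minimum of $I_T$ over probability measures on $K$. It is positive and finite when $K$ is a conductor. Also $V(x+rK)=r^{-p}V(K)$ for $r>0$. We need four standard facts; see \cite[Chapters I and II]{La72}, and \cite[Lemma 12.12]{M95} for the third.
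\begin{enumerate}
\item[(P1)] A conductor has a unique minimizing measure, called its equilibrium measure. By uniqueness, this measure is invariant under the isometries of the conductor.
\item[(P2)] If a probability measure $\mu$ on $K$ satisfies $\int|x-y|^{-p}d\mu(y)=c<\infty$ for all $x\in K$, then $V(K)=c$. (The kernel is positive definite, so the Cauchy--Schwarz inequality gives $c^2\le c\,I(\nu)$ for each probability measure $\nu$ on $K$.)
\item[(P3)] $I(\mu)=c_{d,p}\int|\widehat\mu(\xi)|^2|\xi|^{p-d}\,d\xi$, with a constant $c_{d,p}>0$.
\item[(P4)] In $\R^3$, the capacity $C_1$ is monotone, subadditive, and continuous along decreasing sequences of compact sets. Smooth arcs have capacity zero, and a ball has capacity equal to its radius.
\end{enumerate}
Applying (P3) to the image of $\mu$ under $T$ and changing variables, we get
\begin{equation}\label{fourier}
 I_T(\mu)=c_{d,p}|\det T|^{-1}\int|\widehat\mu(\xi)|^2|T^{-\dagger}\xi|^{p-d}\,d\xi .
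\end{equation}

\subsection{Upper bounds by transplantation}
The next lemma follows the method of transplanting and averaging used in \cite{PS54,LS11,S17,L22}.

\begin{lemma}\label{upper}
For every closed group $G\subset O(d)$ and every $0<p<d$, each of the numbers
\[
 \max_{|x|=1}\ \avg_{U\in G}|TUx|^{-p},\qquad
 |\det T|^{-1}\max_{|x|=1}\ \avg_{U\in G}|T^{-\dagger}Ux|^{p-d},\qquad \varphi_p(T)
\]
is an upper bound for $\Lambda_p(G,T)$.
\end{lemma}

\begin{proof}
Let $\mu$ be the equilibrium measure of a $G$-invariant conductor $K$. By (P1),
\[
 V(TK)\le I_T(\mu)=\avg_{U\in G}I_{TU}(\mu).
\]
Move the average inside the double integral and use homogeneity to get the first bound. The same argument in \eqref{fourier}, with $(TU)^{-\dagger}=T^{-\dagger}U$, gives the second.

For the third, put $s=s_{m+1}$ and define $Se_i=\min(s_i/s,1)e_i$. Then $|Tx|\ge s|Sx|$ and $|S^{-\dagger}\xi|\ge|\xi|$. Therefore \eqref{fourier} gives
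\[
 I_T(\mu)\le s^{-p}I_S(\mu)\le s^{-p}(\det S)^{-1}I(\mu)=\varphi_p(T)V(K).\qedhere
\]
\end{proof}

\subsection{An exact averaging formula}
All our lower bounds for $\Lambda_p$ come from the following theorem, which replaces the symmetry constraint by an average.

\begin{theorem}\label{thmaverage}
For every finite group $G\subset O(d)$,
\begin{equation}\label{average}
 \Lambda_p(G,T)=\sup_F\ \avg_{U\in G}\frac{V(TUF)}{V(F)},
\end{equation}
where the supremum is over all conductors $F$, symmetric or not. Moreover, the supremum defining $\Lambda_p(G,T)$ is unchanged if restricted to $G$-invariant finite unions of disjoint closed balls.
\end{theorem}

A union of distant copies of the sets $UF$ would not prove this. Such copies are connected in parallel: the charge moves to those of least energy, and one obtains the harmonic mean of the ratios in \eqref{average}. The arithmetic mean requires a connection in series.

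\section{Conductors in series and in parallel}\label{series}

\subsection{Series connection}
We replace a conductor $E$ by a cloud of about $N$ copies of a conductor $F$, each scaled by $N^{-1/p}$. This is the critical scaling familiar from the ``crushed ice'' problem and from homogenization in perforated domains \cite{RT75,CM82}. The use of a hierarchy of scales to attain an averaged bound also has a precedent, in Schulgasser's polycrystals \cite{Sc77}. We do not need any results from these theories.

\begin{lemma}\label{lemseries}
Let $E$ and $F$ be conductors, let $\mathcal S$ be a finite set of invertible matrices, and let $\varepsilon>0$. There is a finite union $K$ of disjoint translates of a dilate of $F$ such that
\begin{align*}
 V(K)&\le V(E)+V(F)+\varepsilon,\\
 V(SK)&\ge V(SE)+V(SF)-\varepsilon\qquad\text{for all }S\in\mathcal S.
\end{align*}
\end{lemma}

\begin{proof}
Suppose $F$ lies in the ball of radius $\rho$ about the origin. Fix $L>2\rho$ so large that
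\[
 (1-2\rho/L)^{-p}V(E)<V(E)+\varepsilon .
\]
For a large integer $N$ put $r=N^{-1/p}$.

\emph{Step 1: choice of centers.}
Let $x_1,\dots,x_N$ be independent random points distributed according to the equilibrium measure $\mu$ of $E$. Define
\[
 X=\frac1{N^2}\sum_{i\ne j}|x_i-x_j|^{-p},\qquad
 Y=\frac1N\,\#\{(i,j):i\ne j,\ |x_i-x_j|\le Lr\}.
\]
Then $\E X\le V(E)$. Since $Nr^p=1$,
\[
 \E Y\le N\,(\mu\times\mu)\{|x-y|\le Lr\}\le L^p\iint_{|x-y|\le Lr}|x-y|^{-p}\,d\mu(x)\,d\mu(y).
\]
The right side tends to $0$ as $N\to\infty$, because $I(\mu)<\infty$. Choose positive numbers $\delta_N\to0$ with $\E Y\le\delta_N^2$. Then some choice of points in $E$ satisfies
\[
 X+Y/\delta_N\le V(E)+\delta_N.
\]
For this choice $X\le V(E)+o(1)$ and $Y=o(1)$.

Discard every point that has another point within distance $Lr$. At most $NY$ points are lost. Relabel the remaining ones as $x_1,\dots,x_n$, so that $n/N\to1$, and put
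\[
 K_N=\bigcup_{i=1}^n F_i,\qquad F_i=x_i+rF.
\]
The sets $F_i$ are disjoint, since $L>2\rho$.

\emph{Step 2: upper bound.}
Place on each $F_i$ its equilibrium measure, with total mass $1/n$. We have $V(F_i)=NV(F)$. If $x\in F_i$ and $y\in F_j$ with $i\ne j$, then
\[
 |x-y|\ge|x_i-x_j|-2\rho r\ge(1-2\rho/L)|x_i-x_j|.
\]
Hence
\[
 V(K_N)\le\frac NnV(F)+(1-2\rho/L)^{-p}\frac{N^2}{n^2}X,
\]
and so $\limsup V(K_N)<V(E)+V(F)+\varepsilon$.

\emph{Step 3: lower bound.}
Fix $S\in\mathcal S$. Let $\nu_N$ minimize $I_S$ among probability measures on $K_N$, and put $a_i=\nu_N(F_i)$. For $R>0$, consider the bounded continuous kernel $k_R(z)=\min(|Sz|^{-p},R)$.

The set $F_i\times F_i$ contributes at least $a_i^2NV(SF)$ to $I_S(\nu_N)$, and at most $a_i^2R$ to the energy with kernel $k_R$. On $F_i\times F_j$ with $i\ne j$ we use $|Sz|^{-p}\ge k_R(z)$. Therefore
\[
 V(SK_N)\ge\iint k_R(x-y)\,d\nu_N(x)\,d\nu_N(y)+\big(NV(SF)-R\big)\sum_{i=1}^na_i^2 .
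\]
Since $\sum a_i=1$, we have $\sum a_i^2\ge1/n\ge1/N$. As soon as $NV(SF)\ge R$, it follows that
\[
 V(SK_N)\ge\iint k_R(x-y)\,d\nu_N(x)\,d\nu_N(y)+V(SF)-\frac RN .
\]
Pass to a subsequence along which $V(SK_N)$ tends to its lower limit and $\nu_N$ converges weakly. The limit $\nu$ is a probability measure on $E$, because $K_N$ lies within distance $\rho r$ of $E$. Let $N\to\infty$ along this subsequence, and then let $R\to\infty$. Monotone convergence gives
\[
 \liminf_{N\to\infty}V(SK_N)\ge I_S(\nu)+V(SF)\ge V(SE)+V(SF).
\]
The set $\mathcal S$ is finite, so $K=K_N$ has the required properties for all large $N$.
\end{proof}

The set $K$ is again a conductor, so the lemma can be iterated.

\begin{corollary}\label{corseries}
Let $F_1,\dots,F_k$ be conductors, and let $\mathcal S$ and $\varepsilon$ be as above. There is a finite union $E$ of disjoint translates of a dilate of $F_k$ such that
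\[
 V(E)\le\sum_{j=1}^kV(F_j)+\varepsilon,\qquad
 V(SE)\ge\sum_{j=1}^kV(SF_j)-\varepsilon\quad\text{for all }S\in\mathcal S.
\]
\end{corollary}

\subsection{Parallel connection}
The sets constructed so far have no exact symmetry. We now restore it.

\begin{lemma}\label{lemparallel}
Let $G\subset O(d)$ be finite, and choose $x_0$ so that the points $Ux_0$, $U\in G$, are distinct. For a conductor $E$, put
\[
 K_t=\bigcup_{U\in G}U(tx_0+E).
\]
Then $K_t$ is $G$-invariant, the union is disjoint for large $t$, and
\[
 \liminf_{t\to\infty}\frac{V(TK_t)}{V(K_t)}\ge\min_{U\in G}\frac{V(TUE)}{V(E)}.
\]
\end{lemma}

\begin{proof}
The distances between the copies tend to infinity. Giving each copy its equilibrium measure, with mass $1/|G|$, shows that $V(K_t)\le V(E)/|G|+o(1)$.

Now let $\nu$ be any probability measure on $K_t$, with mass $a_U$ on the copy indexed by $U$. Dropping the interactions between different copies, we get
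\[
 I_T(\nu)\ge\sum_{U\in G}a_U^2\,V(TUE)\ge\frac1{|G|}\min_{U\in G}V(TUE).\qedhere
\]
\end{proof}

A suitable $x_0$ always exists, since we only have to avoid finitely many proper subspaces.

\begin{proof}[Proof of Theorem~\ref{thmaverage}]
Restricting the right side of \eqref{average} to invariant $F$ gives the inequality ``$\le$''.

Conversely, fix any conductor $F$ and $\varepsilon>0$. Let $B$ be a closed ball so large that $V(B)<\varepsilon$. Apply Corollary~\ref{corseries} to the list consisting of the sets $WF$, $W\in G$, followed by $B$, with $\mathcal S=\{TU:U\in G\}$. We obtain a finite union $E$ of disjoint closed balls such that
\[
 V(E)\le|G|\,V(F)+2\varepsilon
\]
and, for each $U\in G$,
\[
 V(TUE)\ge\sum_{W\in G}V(TUWF)-\varepsilon=\sum_{W\in G}V(TWF)-\varepsilon .
\]
The last expression does not depend on $U$. For large $t$, the sets $K_t$ of Lemma~\ref{lemparallel} are invariant finite unions of disjoint closed balls, and
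\[
 \liminf_{t\to\infty}\frac{V(TK_t)}{V(K_t)}\ge\frac{\sum_{W\in G}V(TWF)-\varepsilon}{|G|\,V(F)+2\varepsilon}.
\]
Letting $\varepsilon\to0$ proves both statements.
\end{proof}

\section{Thin ellipsoids}\label{ellipsoids}

It remains to choose $F$ in \eqref{average}. Recall that $p=m+\theta$. We use ellipsoids of dimension $m+1$, with $m$ long axes and one short axis.

\subsection{Energy of an ellipsoid}
For these exponents, the equilibrium measure of an ellipsoid is known to be the linear image of that of a ball; see Mora, Rondi, Scardia and Tolotti \cite{MRST} for a more general result. We include a short proof of the formula we need.

\begin{lemma}\label{lemellipsoid}
Let $B$ be the closed unit ball of $\R^{m+1}$, and let $A:\R^{m+1}\to\R^d$ be linear and injective. Then
\[
 V(AB)=\gamma\int_{S^m}|A\omega|^{-p}\,d\omega,
\]
where $0<\gamma<\infty$ depends only on $p$.
\end{lemma}

\begin{proof}
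Put $\alpha=m+1-p\in(0,1]$. Fix $x\in B$. For a unit vector $\omega$, write
\[
 1-|x+r\omega|^2=(a+r)(b-r),\qquad a,b\ge0 .
\]
Here $a+b>0$ for almost every $\omega$. Polar coordinates centered at $x$ give
\begin{equation}\label{potential}
 \int_B\frac{|A(x-y)|^{-p}}{(1-|y|^2)^{\alpha/2}}\,dy
 =\frac12\int_{S^m}|A\omega|^{-p}\int_{-a}^bw(r)^{\alpha/2}\,\frac{dr}{|r|}\,d\omega,
\end{equation}
where $w(r)=r^2/((a+r)(b-r))$.

Suppose $a,b>0$. On each side of the origin, $w$ increases from $0$ to $\infty$ as $|r|$ grows. The two preimages $r_\pm$ of a value $w$ solve
\[
 (1+w)r^2-w(b-a)r-wab=0 .
\]
Hence $|r_+r_-|=ab\,w/(1+w)$, and
\[
 d\log|r_+|+d\log|r_-|=\frac{dw}{w(1+w)}.
\]
If $ab=0$, there is one preimage, with $|r|=(a+b)w/(1+w)$, and $d\log|r|$ equals the same expression. In both cases the inner integral in \eqref{potential} is
\[
 \int_0^\infty\frac{w^{\alpha/2-1}}{1+w}\,dw,
\]
which is finite and does not depend on $x$ or $\omega$.

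Normalize the measure $(1-|y|^2)^{-\alpha/2}dy$ to have mass $1$. Its image under $A$ has constant potential on $AB$, so (P2) completes the proof.
\end{proof}

\subsection{The thin limit}
Fix orthonormal vectors $v_1,\dots,v_{m+1}\in\R^d$. For an invertible matrix $S$, let $J_j(S)$ be the $j$-dimensional volume of the parallelepiped spanned by $Sv_1,\dots,Sv_j$, with $J_0(S)=1$. Define
\[
 F_\varepsilon=\Big\{\sum_{i=1}^my_iv_i+\varepsilon y_{m+1}v_{m+1}:\ y\in\R^{m+1},\ |y|\le1\Big\}.
\]
These sets are conductors by Lemma~\ref{lemellipsoid}.

\begin{lemma}\label{lemthin}
For every invertible $S$,
\[
 \lim_{\varepsilon\to0}\frac{V(SF_\varepsilon)}{V(F_\varepsilon)}=J_m(S)^{\theta-1}J_{m+1}(S)^{-\theta}.
\]
\end{lemma}

\begin{proof}
If $m=0$, then $F_\varepsilon$ is a segment, and the ratio equals $|Sv_1|^{-p}$ by scaling.

Assume $m\ge1$, and define $Py=\sum_{i\le m}y_iSv_i$ for $y\in\R^m$. Parametrize a hemisphere of $S^m$ by $\omega=(y,1)/\sqrt{1+|y|^2}$, so that $d\omega=(1+|y|^2)^{-(m+1)/2}dy$. Lemma~\ref{lemellipsoid} gives
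\begin{equation}\label{thin}
 V(SF_\varepsilon)=2\gamma\int_{\R^m}|Py+\varepsilon Sv_{m+1}|^{-p}(1+|y|^2)^{(\theta-1)/2}\,dy .
\end{equation}

Suppose first that $\theta>0$. Write $Sv_{m+1}=Py_0+z$, with $z$ orthogonal to the range of $P$. Then $|z|=J_{m+1}(S)/J_m(S)$. Substitute $y=\varepsilon(u-y_0)$. The last factor in \eqref{thin} is at most $1$, and $p>m$, so dominated convergence gives
\[
 \lim_{\varepsilon\to0}\varepsilon^\theta V(SF_\varepsilon)
 =2\gamma\int_{\R^m}\frac{du}{(|Pu|^2+|z|^2)^{p/2}}
 =\frac{2\gamma}{J_m(S)\,|z|^{\theta}}\int_{\R^m}\frac{du}{(1+|u|^2)^{p/2}}.
\]
Dividing by the same formula for $S=\mathrm{Id}$ proves the claim.

Now let $\theta=0$, so that $p=m$. The length $|Py+\varepsilon Sv_{m+1}|$ is comparable to $|y|+\varepsilon$ and differs from $|Py|$ by $O(\varepsilon)$, with constants depending only on $S$. Consequently, the regions $|y|\le\varepsilon$ and $|y|\ge1$ contribute $O(1)$ to \eqref{thin}. In the remaining region the integrand equals
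\[
 |Py|^{-m}\big(1+O(\varepsilon/|y|)+O(|y|^2)\big).
\]
Therefore
\[
 V(SF_\varepsilon)=2\gamma\log\frac1\varepsilon\int_{S^{m-1}}|P\omega|^{-m}\,d\omega+O(1).
\]
The last integral is $m$ times the volume of $\{y:|Py|\le1\}$, so it equals $|S^{m-1}|/J_m(S)$. Again divide by the case $S=\mathrm{Id}$.
\end{proof}

Taking $F=F_\varepsilon$ in Theorem~\ref{thmaverage} and letting $\varepsilon\to0$, we get:

\begin{corollary}\label{corflag}
For every finite $G\subset O(d)$ and all orthonormal vectors $v_1,\dots,v_{m+1}$,
\[
 \Lambda_p(G,T)\ge\avg_{U\in G}\ J_m(TU)^{\theta-1}J_{m+1}(TU)^{-\theta}.
\]
\end{corollary}

\section{Counterexamples and sharp constants}\label{applications}

\subsection{Arbitrary exponents}

\begin{proof}[Proof of Theorem~\ref{thmriesz}]
Use Corollary~\ref{corflag} with $v_i=e_i$. If $Ue_i=\pm e_{\pi(i)}$, then the vectors $TUe_i$ are orthogonal, and $J_j(TU)=s_{\pi(1)}\cdots s_{\pi(j)}$. This proves \eqref{cube}.

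For a general finite group, keep only the term $U=\mathrm{Id}$, which equals $\varphi_p(T)$. This gives the lower bound in \eqref{twosided}. The upper bound is part of Lemma~\ref{upper}.

Now suppose $|\det T|=1$. Let $(a_1,\dots,a_d)=(1,\dots,1,\theta,0,\dots,0)$, with $m$ ones. This sequence is nonincreasing, and $a_1-a_d=\min(p,1,d-p)>0$. Since $\sum\log s_i=0$,
\[
 \log\varphi_p(T)=-\sum_ia_i\log s_i=\frac1d\sum_{i<j}(a_i-a_j)\log\frac{s_j}{s_i}\ge\frac{a_1-a_d}{d}\log\frac{s_d}{s_1}.
\]
This proves \eqref{unbounded}. Finally, the $d!$ terms in \eqref{cube} have geometric mean $|\det T|^{-p/d}=1$. If $T$ is not orthogonal, one of them is $\varphi_p(T)>1$. They are then not all equal, so their arithmetic mean exceeds $1$.
\end{proof}

\subsection{Sharp constants}

\begin{proof}[Proof of Theorem~\ref{thmsharp}]
The upper bounds are in Lemma~\ref{upper}. For the lower bounds, fix a unit vector $x$ and apply Corollary~\ref{corflag}.

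If $p\le1$, take $v_1=x$. We have $(m,\theta)=(0,p)$ or $(m,\theta)=(1,0)$. In both cases the averaged quantity is $|TUx|^{-p}$.

If $p\ge d-1$, then $m=d-1$ and $\theta-1=p-d$. Take an orthonormal basis with $v_d=x$. Then
\[
 J_d(TU)=|\det T|,\qquad J_{d-1}(TU)=|\det T|\,|T^{-\dagger}Ux|,
\]
so the averaged quantity is $|\det T|^{-1}|T^{-\dagger}Ux|^{p-d}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corsharp}]
Let $G$ be the isometry group of $K$. It is closed and irreducible. If $M$ is symmetric, then $\avg_UU^\dagger MU$ is symmetric and commutes with $G$. Its eigenspaces are invariant, so it is a multiple of the identity. This gives the tight frame identity
\begin{equation}\label{frame}
 \avg_{U\in G}\langle MUx,Ux\rangle=\frac{\tr M}{d},\qquad|x|=1.
\end{equation}
For invertible $S$, $q>0$ and $|y|=1$, Jensen's inequality in an eigenbasis of $S^\dagger S$ gives $|Sy|^{-q}\le\langle(S^\dagger S)^{-q/2}y,y\rangle$. Hence
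\[
 \avg_{U\in G}|SUx|^{-q}\le\frac1d\tr\big((S^\dagger S)^{-q/2}\big).
\]
With $S=T^{-\dagger}$ and $q=d-p$, Lemma~\ref{upper} now gives \eqref{dual}. The choice $S=T$, $q=p$ recovers \eqref{laugesen}.

In both cases the last display is an equality for $G=Q_T$ and $x=e_1$. Sharpness in the stated ranges therefore follows from Theorem~\ref{thmsharp}.
\end{proof}

\subsection{Smooth solids}

\begin{proof}[Proof of Theorem~\ref{thmnewton}]
Let $h=3/(s_1^{-1}+s_2^{-1}+s_3^{-1})$. The infimum is at least $h$ by \eqref{laugesen}. Fix $\varepsilon>0$. In the coordinates given by $e_1,e_2,e_3$, consider the open cone
\[
 \Omega=\{0<x_1<x_2<x_3\}.
\]
Its $48$ images under $Q_T$ are disjoint.

By \eqref{cube}, $\Lambda_1(Q_T,T)\ge1/h$. Carry out the construction in the proof of Theorem~\ref{thmaverage} with $x_0\in\Omega$. For large $t$ the set $tx_0+E$ lies in $\Omega$. We thus obtain disjoint closed balls $B_1,\dots,B_n\subset\Omega$ such that the union $K$ of their images under $Q_T$ satisfies
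\[
 C_1(TK)<(h+\varepsilon)C_1(K).
\]

We join these balls by thin wires. Let $B_0$ be a closed ball about the origin, disjoint from $K$, with small radius $\delta$. For $1\le j\le n$ choose a smooth embedded arc in $\Omega$ from $\partial B_0$ to $\partial B_j$, meeting the two spheres perpendicularly at its endpoints and otherwise missing all the balls. This is possible because $\Omega\setminus(B_0\cup\dots\cup B_n)$ is connected. By general position in $\R^3$, the arcs can be made disjoint. Let $Z$ be the union of $K$, $B_0$ and all images of the arcs under $Q_T$. By (P4),
\[
 C_1(TZ)\le C_1(TK)+s_3\delta .
\]
By (P4) again, a sufficiently small closed neighborhood $Z'$ of $Z$ satisfies
\[
 C_1(TZ')\le C_1(TK)+2s_3\delta .
\]

Thicken the $n$ arcs into disjoint tubes and round off the junctions with the balls, making all changes inside $\Omega\cap Z'$. Copy these changes to the other cones using $Q_T$. The result is a smooth $Q_T$-invariant solid $D$ with $K\subset D\subset Z'$. It is a boundary connected sum of balls along a tree, so it is diffeomorphic to a closed ball. For small $\delta$,
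\[
 \frac{C_1(TD)}{C_1(D)}\le\frac{C_1(TK)+2s_3\delta}{C_1(K)}<h+\varepsilon .
\]
This proves the formula. If $s_1s_2s_3=1$ and $T$ is not orthogonal, then $h<1$ by the inequality between the harmonic and geometric means.
\end{proof}

\subsection{Groups admitting $2$-frames}

\begin{proof}[Proof of Theorem~\ref{thmlocal}]
The group $G$ is irreducible. Indeed, if $P$ is the orthogonal projection onto an invariant subspace, then $|Px|^2|x|^2$ is an invariant quartic, so $P=0$ or $P=\mathrm{Id}$. Thus \eqref{frame} holds. We also use Siudeja's generalized tight $2$-frame identity \cite{S17}: if $G$ admits $2$-frames, $|x|=1$ and $M=T^\dagger T$, then
\[
 \avg_{U\in G}|TUx|^4=\frac{(\tr M)^2+2\tr(M^2)}{d(d+2)}.
\]
Write $|TUx|^2=1+h_U$, where $h_U=\langle HUx,Ux\rangle$. The two identities give
\[
 \avg_{U\in G}h_U=\frac{\tr H}{d},\qquad\avg_{U\in G}h_U^2=\frac{(\tr H)^2+2\|H\|^2}{d(d+2)}.
\]
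Assume $\|H\|\le1/2$. Expanding $\log\det(\mathrm{Id}+H)=0$, we find $\tr H=\frac12\|H\|^2+O(\|H\|^3)$. Therefore
\begin{align*}
 \avg_{U\in G}|TUx|^{-p}&=1-\frac p2\avg_{U\in G}h_U+\frac{p(p+2)}8\avg_{U\in G}h_U^2+O(\|H\|^3)\\
 &=1-\frac{p(d-p)}{4d(d+2)}\|H\|^2+O(\|H\|^3).
\end{align*}
The implied constants depend only on $d$ and $p$. The theorem follows from Lemma~\ref{upper}.
\end{proof}

\subsection{Numerical comparisons}
Table~\ref{table} concerns electrostatic capacity and the volume-preserving maps $T=\operatorname{diag}(c,a,a)$, where $c=a^{-2}$. The unit ball becomes an oblate spheroid, whose capacity is $\sqrt{a^2-c^2}/\arccos(c/a)$; see \cite{PS51}. Its capacity increases, as the conjecture predicts. The solids of Theorem~\ref{thmnewton} lose capacity under the same maps.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
$a$ & $1.1$ & $1.5$ & $2$ & $4$\\
\hline
ball & $1.007$ & $1.128$ & $1.373$ & $2.572$\\
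conjectured lower bound & $1$ & $1$ & $1$ & $1$\\
true infimum, Theorem~\ref{thmnewton} & $0.991$ & $0.837$ & $0.600$ & $0.182$\\
P\'olya--Schiffer lower bound & $0.967$ & $0.639$ & $0.372$ & $0.094$
\end{tabular}
\medskip
\caption{The ratio $C_1(TK)/C_1(K)$ for cubically symmetric solids in $\R^3$.}
\label{table}
\end{table}

\subsection{Related results}
If $G$ contains all rotations and $|\det T|=1$, then Lemma~\ref{upper} and H\"older's inequality give
\[
 \Lambda_p(G,T)\le\Big(\frac1{|S^{d-1}|}\int_{S^{d-1}}|T\omega|^{-d}\,d\omega\Big)^{p/d}=1 .
\]
In dimensions $2$ and $3$, a closed irreducible subgroup of $O(d)$ either is finite or contains all rotations. In these dimensions, therefore, the conjectured inequality holds for all $G$-invariant conductors if and only if $G\supset SO(d)$.

Two questions are not settled here. First, for $1<p<d-1$ we have disproved the conjecture, but we have evaluated $\Lambda_p(G,T)$ explicitly only up to the factor $|G|$ in \eqref{twosided}. Second, our examples are not convex. They do not decide the conjecture restricted to convex bodies, which includes the question about simplices raised in \cite{L22}. For the first Dirichlet eigenvalue, Faifman and Polterovich \cite{FP26} recently proved that the minimizing volume-preserving linear image of a convex body is unique up to orthogonal maps. Hence a convex body with irreducible symmetry is itself the minimizer. Theorem~\ref{thmnewton} shows that in any such result for electrostatic capacity, convexity could not be replaced by smoothness and trivial topology.

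\end{document}
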